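\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\bR{\mathbf{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\fa{\mathfrak{a}}
\def\eps{\epsilon}
\def\ka{\kappa}
\def\pa{\partial}
\def\grad{\nabla}
\def\indc{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ba}{\begin{aligned}}
\newcommand{\ea}{\end{aligned}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Homogenized model for evaporating sprays]{Derivation of a homogenized two-temperature model for evaporating sprays from the Navier--Stokes equations}
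\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ moving and evaporating spherical droplets with radii of order $1/N$ in a viscous, heat conducting gas. The vapor leaves each droplet with a speed of order $N$. Assuming that the trajectories do not cluster and that the Reynolds number of this Stefan flow is less than $\pi$, we prove that weak solutions converge, for large data and on any time interval, to the two-temperature equations of an evaporating spray. Spalding's logarithmic evaporation law, the $d^2$ law, and the reduction of heat transfer and drag by evaporation all come out of the limit. The limiting droplets follow the characteristics of the Williams spray equation if and only if Newton's law holds asymptotically at the microscopic level.
\end{abstract}

\keywords{Homogenization; Sprays; Evaporation; Stefan flow; Thermal nonequilibrium models}

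\subjclass{35B27, 35Q30, 76T10, (35R37, 80A22)}

\maketitle

\section{Description of the problem}

\subsection{The homogenized spray model}

This paper derives the macroscopic laws for the exchange of mass, momentum and heat between a viscous gas and a cloud of small evaporating droplets. We start from the Navier--Stokes, heat and diffusion equations written outside the droplets. The volume fraction of the liquid tends to zero, while its total mass and heat capacity remain of order one.

In the limit, the gas is described by its velocity $u$, its temperature $T$ and the mass fraction $Y$ of vapor. The droplets are described by their distribution $f(t,x,v,r,\theta)$ in position, velocity, scaled radius and temperature. With the notation $\cM[G]:=\int Gf\,dv\,dr\,d\theta$, the gas satisfies
\be\label{Gas}
\left\{
\ba
{}&\Div u=4\pi\cM[r\beta]\,,
\\
&\pa_tu+\Div(u\otimes u)+\grad p-\nu\Delta u=\cM\big[r\big(4\pi\beta v+\nu\gamma(\beta/\nu)(v-u)\big)\big]\,,
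\\
&\pa_tT+\Div(Tu)-\ka\Delta T=4\pi\cM\big[r\big(\beta\theta+\ka\alpha(\beta/\ka)(\theta-T)\big)\big]\,,
\\
&\pa_tY+\Div(Yu)-D\Delta Y=4\pi\cM[r\beta]\,,
\ea
\right.
\ee
while the radius and temperature of each droplet obey
\be\label{Drop}
r\dot r=-\beta\,,\qquad\tfrac c3r^2\dot\theta=\ka\alpha(\beta/\ka)(T-\theta)-L\beta\,.
\ee
Here $\nu,\ka,D>0$ are the viscosity and the diffusivities of heat and vapor, $c\ge1$ is the specific heat of the liquid and $L\ge0$ is its latent heat. If $Y_s(\theta)$ denotes the vapor fraction at saturation, the exchange coefficients are
\be\label{Laws}
\ba
\beta&=\beta(\theta,Y):=D\log^+\frac{1-Y}{1-Y_s(\theta)}\,,\qquad\alpha(z):=\frac z{e^z-1}\,,
\\
\gamma(z)&:=\frac{8\pi z(e^z-1-z)}{(z^2-2)e^z+2+2z}=6\pi\big(1-\tfrac7{24}z+O(z^2)\big)\,.
\ea
\ee
For freely moving droplets one adds the equation of motion
\be\label{Drag}
\tfrac{4\pi}3r^2\dot v=\nu\gamma(\beta/\nu)(u-v)\,,
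\ee
so that $f$ solves the spray equation of Williams \cite{Wil} in the region $r>0$:
\be\label{Will}
\pa_tf+v\cdot\grad_xf+\Div_v\Big(\frac{3\nu\gamma\,(u-v)}{4\pi r^2}f\Big)-\pa_r\Big(\frac\beta rf\Big)+\pa_\theta\Big(\frac{3(\ka\alpha\,(T-\theta)-L\beta)}{cr^2}f\Big)=0\,.
\ee

Systems of this type are the basis of spray computations; see \cite{Sir}. Their coefficients are traditionally taken from the steady flow around a single droplet. The formula for $\beta$ is Spalding's law \cite{Spa}, the first equation in (\ref{Drop}) is the $d^2$ law, and $\alpha$ is the classical correction of the heat flux for blowing. The drag on a sphere with uniform blowing was computed by Dukowicz \cite{Duk1}. To our knowledge, the use of these laws in a cloud of interacting droplets has not been justified mathematically.

Our starting point is the work of Desvillettes, Golse and Ricci \cite{DGR2}. They derived a two-temperature model by the method of Cioranescu and Murat \cite{CM}, and left aside both convection and phase change. Their model is the case of (\ref{Gas})--(\ref{Drop}) where $u=v=0$ and $\beta=0$; see also \cite{BGP} for fixed inclusions in a Stokes flow. Brinkman's friction force, which is the case $\beta=0$ of the second equation in (\ref{Gas}), was derived for steady flows in \cite{All,DGR1,Hil}. For the evolution problem it was derived in \cite{FNN} with fixed obstacles, and in \cite{BFRZ} with obstacles whose velocities are $o(N^{-1/3})$. The Vlasov--Stokes system has been obtained from freely moving rigid spheres for small inertia \cite{HS2}, and for monokinetic data on a short time interval \cite{HMS}.

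Changes of phase appear in Niethammer's theory of Ostwald ripening \cite{Nie}, where there is no flow, and in the study of a single droplet in \cite{BDGR}. The closest result is due to Eden and H\"ofer \cite{EH}. They homogenize, with rates, a quasi-steady Stokes flow coupled to a reaction-diffusion equation around spheres with evolving radii. In their setting the centers are fixed and uniformly separated, no sphere disappears, and the limiting velocity is divergence free.

\medskip
The new feature of the present problem is the Stefan flow. The liquid is much denser than the gas, so that a droplet of size $\eps$ with a lifetime of order one emits vapor at a speed of order $1/\eps$. The Reynolds and P\'eclet numbers of this flow are of order one, and its total viscous dissipation is of order $\eps^{-2}$. It modifies all the cell problems, and the usual energy inequality gives no uniform bound. The obstruction is the one met in Leray's problem with nonzero fluxes \cite{Gal}, here with $1/\eps$ moving boundary components. We overcome it with a Hardy inequality for the whole cloud (Lemma \ref{L-Hardy}). We then use oscillating test functions as in \cite{CM}, built on the adjoint cell problems with blowing. Spalding's law is identified by a monotonicity argument of Minty type.

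We obtain (\ref{Gas})--(\ref{Laws}), together with the force on each droplet, for any trajectories that do not cluster. They may have velocities of order one and a continuous velocity distribution at each point, and the droplets may vanish in the limit. We do \emph{not} prove that the exact Newtonian dynamics preserves the absence of clusters. Thus, for exactly free droplets, the derivation of (\ref{Will}) is conditional on this property. We do prove that every regular solution of (\ref{Gas})--(\ref{Drag}) is a limit of microscopic flows in which Newton's law holds up to a vanishing error.

\subsection{The microscopic model}

Let $\eps=1/N$. For $i=1,\ldots,N$, the $i$-th droplet is the closed ball $B_i(t)$ with center $X_i(t)$ and radius $\eps r_i(t)$, and its velocity is $V_i=\dot X_i$. The gas fills $A(t):=\bR^3\setminus\bigcup_iB_i(t)$, and the unit normal $n$ on $\pa B_i$ points into the gas. The density and the specific heat of the gas are equal to $1$. The density of the liquid is $1+\eps^{-2}$, so that the mass of a droplet is
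$$
m_i=\tfrac{4\pi}3\eps(1+\eps^2)r_i^3\,.
$$
In $A(t)$ one has
\be\label{Micro1}
\left\{
\ba
{}&\pa_tu_\eps+\Div(u_\eps\otimes u_\eps)+\grad p_\eps=\nu\Delta u_\eps\,,\qquad\Div u_\eps=0\,,
\\
&\pa_tT_\eps+\Div(T_\eps u_\eps)=\ka\Delta T_\eps\,,\qquad\pa_tY_\eps+\Div(Y_\eps u_\eps)=D\Delta Y_\eps\,,
\ea
\right.
\ee
with $u_\eps,T_\eps,Y_\eps$ vanishing at infinity. As in \cite{DGR2}, the droplets have infinite heat conductivity. The boundary conditions on $\pa B_i(t)$ are
\be\label{Micro2}
u_\eps=V_i+\frac{b_i}{\eps r_i}n\,,\qquad T_\eps=\theta_i\,,\qquad Y_\eps=y_i\,,
\ee
where $b_i,\theta_i,y_i$ are unknown functions of $t$. Notice that $b_i/\nu$ is the Reynolds number of the Stefan flow. The balances of mass, heat and vapor at the surface are
\be\label{Micro3}
r_i\dot r_i=-b_i\,,\quad cm_i\dot\theta_i=\ka\int_{\pa B_i}\pa_nT_\eps+L\dot m_i\,,\quad D\int_{\pa B_i}\pa_nY_\eps=(1-y_i)\dot m_i\,.
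\ee

It remains to say that evaporation is driven by the lack of saturation at the surface. We assume that $Y_s:\bR\to[0,Y_*]$ is Lipschitz continuous, with
\be\label{Small}
Y_*<1-e^{-\pi\nu/D}\,,
\ee
and we fix $b_*$ such that $D\log\frac1{1-Y_*}<b_*<\pi\nu$. Condition (\ref{Small}) allows Spalding numbers $Y_*/(1-Y_*)$ up to $8$ if $\nu/D=0.7$, and up to $22$ if $\nu=D$. Let $\eta=\eta_\eps$ satisfy $\sqrt\eps\le\eta\to0$, and let $\Pi$ be the projection of $\bR$ on $[0,b_*]$. We close the system with a fast kinetic law of Hertz--Knudsen type:
\be\label{Micro4}
b_i=\Pi\Big(\frac{(r_i-\eta)s_i}\eta\Big)\,,\qquad\eta\dot s_i+s_i=Y_s(\theta_i)-y_i\,,\qquad s_i(0)=0\,.
\ee
This law contains three regularizations, none of which is seen in the limit: a response time $\eta$, a nonvolatile core of radius $\eps\eta$, and the ceiling $b_*$. If $0\le y_i\le1$ and $\eta\le r_i(0)\le1$, it implies that
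\be\label{Lip}
\eta\le r_i\le1\,,\qquad|s_i|\le1\,,\qquad|\dot r_i|+|\dot b_i|\le4/\eta^2\le4/\eps\,.
\ee

The model thus treats the droplets as spheres that do not rotate and blow uniformly, in a gas of constant density. Nonuniform blowing is expected to change the function $\gamma$; see \cite{Duk2}.

\section{Main results}

Throughout, $\tau>0$ and $C_0>0$ are arbitrary and fixed. We denote by $\|\cdot\|$ the norm of $L^2(\bR^3)$, and set
$$
\cV:=L^\infty(0,\tau;L^2(\bR^3))\cap L^2(0,\tau;H^1(\bR^3))\,.
$$

\subsection{Assumptions on the trajectories}

The label of a droplet is $\omega_i=(X_i,r_i^{in},\theta_i^{in})$, where $r_i^{in}\ge\eta$ and $\theta_i^{in}$ are its initial radius and temperature. It belongs to the Polish space
$$
\Omega:=\big\{(X,r^{in},\theta^{in})\in C^1([0,\tau];\bR^3)\times[0,1]\times\bR\ :\ |X|,\,|\dot X|,\,|\theta^{in}|\le C_0\big\}\,.
$$
Set $d_{ij}(t):=|X_i(t)-X_j(t)|$. Our assumptions are as follows.

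\smallskip
\noindent
(H1) One has $|\dot V_i|\le C_0/\eps$, and $\eps\sum_i\delta_{\omega_i}$ converges narrowly to a probability measure $P$ on $\Omega$. For each $t$, the law of $X(t)$ under $P$ has a density $\rho(t,\cdot)\le C_0$.

\smallskip
\noindent
(H2) One has $\lim_{\delta\to0}\varlimsup_{\eps\to0}K_\eps(\delta)=0$, where
$$
K_\eps(\delta):=\sup_{t}\max_i\,\eps\sum_{j\ne i}\frac{\indc_{d_{ij}<\delta}}{d_{ij}}\,.
$$

\noindent
(H3) One has $\lim_{\delta\to0}\varlimsup_{\eps\to0}I_\eps(\delta)=0$, where
$$
I_\eps(\delta):=\int_0^\tau\eps\sum_i\Big(\eps\sum_{j\ne i}\frac{\indc_{d_{ij}<\delta}}{d_{ij}^2}\Big)^2dt\,.
$$

Assumption (H2) says that no droplet is screened by its neighbors, and (H3) says that the Stefan flow of its neighbors is small on average. By (H2), the minimal distance $d_\eps:=\min_t\min_{i\ne j}d_{ij}(t)$ satisfies $\eps/d_\eps\to0$. Both assumptions follow from the condition $d_\eps>2\eps^{1/3}$ of \cite{DGR2}. They are much weaker, and put no further restriction on $P$.

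\begin{Prop}\label{P-Traj}
Let $P$ be a probability measure on $\Omega$ such that $\rho\le C_0$ and the accelerations are uniformly bounded $P$-a.s. Then there exist labels satisfying (H1)--(H3). They are obtained by sampling $P$ independently and discarding $o(N)$ samples.
\end{Prop}

The initial data $u_\eps^{in},T_\eps^{in},Y_\eps^{in}$ are assumed to converge in $L^2(\bR^3)$ to $u^{in},T^{in},Y^{in}$. They satisfy $\Div u_\eps^{in}=0$ and $0\le Y_\eps^{in}\le1$ in $\bR^3$, and $(u_\eps^{in},T_\eps^{in})=(V_i(0),\theta_i^{in})$ on $B_i(0)$.

\subsection{Weak solutions of the microscopic model}

Set $d_i:=|x-X_i(t)|$. The Stefan flow is $S_\eps:=\sum_iS_i$, where
$$
S_i:=\eps r_ib_i\frac{x-X_i}{d_i^3}\indc_{d_i>\eps r_i}=-\grad\frac{\eps r_ib_i}{\max(d_i,\eps r_i)}\,.
$$
We also set $S^{(i)}:=S_\eps-S_i$ and $E_i:=S^{(i)}(t,X_i)$.

Fix a smooth radial function $\zeta$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For a divergence free field $G$ on $B(X_i,2\eps)$, define
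$$
\cA_iG:=\int_0^1\lambda G(X_i+\lambda(x-X_i))d\lambda\times(x-X_i)\,,\quad\cK_iG:=\Curl\Big(\zeta\Big(\frac{x-X_i}\eps\Big)\cA_iG\Big)\,.
$$
Since $\Curl\cA_iG=G$, the field $\cK_iG$ is a divergence free truncation of $G$, equal to $G$ on $B_i$. We extend $u_\eps,T_\eps,Y_\eps$ by $V_i,\theta_i,y_i$ in $B_i$, and we write
$$
u_\eps=S_\eps+W_\eps\,,\qquad W_\eps=\ell_\eps+w_\eps\,,\qquad\ell_\eps:=\sum_i\cK_i(V_i-S^{(i)})\,.
$$
Thus $W_\eps$ and $w_\eps$ are divergence free in $\bR^3$, and $w_\eps$ vanishes on the droplets.

A \emph{test function} is a Lipschitz function $\phi$, compactly supported in $[0,\tau)\times\bR^3$, which is equal to a constant $\phi_i(t)$ on each $B_i(t)$. Vector valued test functions are required to be divergence free. For $(U,k)=(u_\eps,\nu)$, $(T_\eps,\ka)$ or $(Y_\eps,D)$, set
$$
\cL_U(\phi):=-\int_{A(0)}U^{in}\phi(0)\,dx-\int_0^\tau\!\!\int_{A(t)}\big(U\pa_t\phi+(Uu_\eps-k\grad U)\cdot\grad\phi\big)dxdt\,,
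$$
with a sum over the components in the first case. By Green's formula, smooth solutions of (\ref{Micro1})--(\ref{Micro3}) satisfy
\be\label{Weak}
\cL_U(\phi)=\sum_i\la J_i^U,\phi_i\ra\,,
\ee
where the fluxes from the $i$-th droplet into the gas are
$$
J_i^u=-\dot m_iV_i-F_i\,,\quad J_i^T=-\tfrac d{dt}(cm_i\theta_i)+((c-1)\theta_i+L)\dot m_i\,,\quad J_i^Y=-\dot m_i\,.
$$
Here $F_i=\int_{\pa B_i}(\nu(\grad u_\eps+\grad u_\eps^{\top})-p_\eps I)n$ is the force exerted by the gas. Time derivatives include the initial value: $\la\dot\xi,g\ra:=-\int_0^\tau(\xi-\xi^{in})\dot g\,dt$.

Next, define
$$
\fa_\eps(W,w):=\int_{\bR^3}\big(\nu\grad W:\grad w+(\Curl W\times S_\eps)\cdot w\big)dx\,.
$$
In the gas, $S_\eps$ is the gradient of a harmonic function. Hence the Navier--Stokes equations say that $\pa_tW_\eps+\Curl W_\eps\times u_\eps-\nu\Delta W_\eps$ is a gradient. Multiplying the three equations by $w_\eps$, $T_\eps$ and $Y_\eps$ leads to
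\be\label{En1}
\big[\tfrac12\|w_\eps\|^2\big]_0^t+\int_0^t\Big(\fa_\eps(W_\eps,w_\eps)+\int(\Curl W_\eps\times\ell_\eps+\pa_t\ell_\eps)\cdot w_\eps\,dx\Big)\le0\,,
\ee
and
\be\label{En2}
\ba
\Big[\tfrac12\int_AT_\eps^2+\tfrac c2\sum_im_i\theta_i^2\Big]_0^t+\ka\int_0^t\|\grad T_\eps\|^2&\le L\int_0^t\sum_i\dot m_i\theta_i\,,
\\
\Big[\tfrac12\int_AY_\eps^2\Big]_0^t+D\int_0^t\|\grad Y_\eps\|^2&\le\tfrac12\sum_im_i(0)\,.
\ea
\ee

A \emph{weak solution} of (\ref{Micro1})--(\ref{Micro4}) consists of fields $u_\eps,T_\eps,Y_\eps$ of the form above and of Lipschitz functions $r_i,b_i,s_i$, with the following properties.
\begin{itemize}
\item One has $W_\eps,T_\eps,Y_\eps\in\cV$ and $0\le Y_\eps\le1$.
\item The equations $r_i\dot r_i=-b_i$ and (\ref{Micro4}) hold, and (\ref{En1})--(\ref{En2}) hold for a.e. $t$.
\item The identity (\ref{Weak}) holds for $T_\eps$ and $Y_\eps$, and $\cL_u(\phi)=0$ whenever all the $\phi_i$ vanish.
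\end{itemize}
The identity (\ref{Weak}) for $u_\eps$ then defines $F_i$ as a distribution in time.

\begin{Prop}\label{P-Exist}
Under the assumptions above, the problem (\ref{Micro1})--(\ref{Micro4}) has a weak solution on $[0,\tau]$ for each small enough $\eps$.
\end{Prop}

\subsection{The homogenized system}

Let $T,Y\in\cV$ with $0\le Y\le1$. Since $\rho$ is bounded, $T(t,X(t))$ and $Y(t,X(t))$ belong to $L^2(dt\,dP)$. For $P$-a.e. $\omega=(X,r^{in},\theta^{in})$, the system (\ref{Drop}) written along $X$ has a unique solution $(r,\theta)(t,\omega)$ until $r$ vanishes. We set $r=\theta=0$ afterwards. The distribution $f(t)$ is the image of $P$ under $\omega\mapsto(X,\dot X,r,\theta)(t)$, restricted to $\{r>0\}$. In this way (\ref{Gas})--(\ref{Laws}) is a closed system once $P$ is given. We set
$$
Q:=\cM[r\beta]\,,\qquad S:=\frac x{|x|^3}\star Q\,,\qquad\cF:=\cM\big[r(4\pi\beta+\nu\gamma(\beta/\nu))(v-u)\big]\,,
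$$
and we define $\fa$ like $\fa_\eps$, with $S$ in place of $S_\eps$. Since $Q$ is bounded and compactly supported, $S$ belongs to $L^\infty(0,\tau;H^1)$, is bounded, and is continuous in $x$ uniformly in $(t,x)$.

A \emph{weak solution} of (\ref{Gas})--(\ref{Laws}) is a triple $(u,T,Y)$, with $u=S+W$, $\Div W=0$ and $0\le Y\le1$, which has the following properties.
\begin{itemize}
\item The fields $W,T,Y$ belong to $\cV$, are weakly continuous in $L^2$, and take the initial values $u^{in},T^{in},Y^{in}$.
\item The right hand sides in (\ref{Gas}) belong to $L^2((0,\tau)\times\bR^3)$, and (\ref{Gas}) holds in the sense of distributions.
\item For a.e. $t$,
\be\label{EnLim}
\tfrac12\|W(t)\|^2+\int_0^t\Big(\fa(W,W)-\int\cF\cdot W\,dx\Big)\le\tfrac12\|u^{in}\|^2\,.
\ee
\end{itemize}
The initial condition bears on $W$ only, because the Stefan flow builds up in an initial layer. A weak solution is called \emph{regular} if $u$ and $T$ are bounded and $r(t,\omega)\ge r_0$ on $[0,\tau]$, $P$-a.s., for some $r_0>0$.

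\begin{Prop}\label{P-Uniq}
If (\ref{Gas})--(\ref{Laws}) has a regular solution, it is the only weak solution with the same initial data and the same $P$.
\end{Prop}

The existence of a weak solution is part of the next theorem.

\subsection{The homogenization limit}

For a distribution $J$ on $[0,\tau)$, set
$$
\|J\|_*:=\sup\Big\{|\la J,g\ra|\ :\ g\hbox{ Lipschitz with compact support in }[0,\tau),\ \int_0^\tau|\dot g|\le1\Big\}\,.
$$
Thus $\|\dot\xi\|_*=\esssup|\xi-\xi^{in}|$, and the norm of a force is the largest value of its impulse. The defect in Newton's law is
$$
\cR_\eps:=\sum_i\|m_i\dot V_i-F_i\|_*\,.
$$

\begin{Thm}\label{T-Hom}
Assume (\ref{Small}) and (H1)--(H3), and let $(u_\eps,T_\eps,Y_\eps)$ be any weak solutions of (\ref{Micro1})--(\ref{Micro4}) with initial data as above. There is a weak solution $(u,T,Y)$ of (\ref{Gas})--(\ref{Laws}) such that, along a subsequence,

\smallskip
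\noindent
a) $u_\eps\to u$ in $L^\infty(0,\tau;L^2)$ weak-*, and $(W_\eps,T_\eps,Y_\eps)\to(W,T,Y)$ weakly in $L^2(0,\tau;H^1)$ and strongly in $L^2(0,\tau;L^2_{loc})$;

\smallskip
\noindent
b) for each $G\in C_c(\bR^6\times(0,+\infty)\times\bR)$,
$$
\frac1N\sum_{i=1}^NG(X_i,V_i,r_i,\theta_i)\to\int G\,df(t)\quad\hbox{ in }L^1(0,\tau)\,;
$$
c) one has $\cR_\eps\to\int_\Omega\sup_t|\cN(t,\omega)|\,dP(\omega)$, where
$$
\cN(t,\omega):=\tfrac{4\pi}3\big[r^3\dot X\big]_0^t+\int_0^tr\big(4\pi\beta\dot X-\nu\gamma(\beta/\nu)(u(s,X(s))-\dot X)\big)ds\,.
$$
If the homogenized system has a regular solution, the whole family converges to it.
\end{Thm}

For instance, take identical droplets at rest, with number density $\rho(x)$. Then $r$ and $\theta$ are functions of $(t,x)$ and $\cM[G]=\rho G$. This is a two-temperature model with convection and phase change, which reduces to that of \cite{DGR2} when $Y_s=0$ and $u^{in}=0$.

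The theorem does not ask how the trajectories are produced. In particular they may depend on the flow.

\begin{Cor}\label{C-Will}
a) In Theorem \ref{T-Hom}, one has $\cR_\eps\to0$ if and only if $P$-a.e. trajectory satisfies (\ref{Drag}) as long as $r>0$. In that case $f$ solves (\ref{Will}). This applies in particular to free droplets, $m_i\dot V_i=F_i$, whose trajectories satisfy (H1)--(H3).

\smallskip
\noindent
b) Assume (\ref{Small}). Let $(u,T,Y)$ be a regular solution associated with a probability measure $P$ on $\Omega$ such that $\rho\le C_0$ and (\ref{Drag}) holds $P$-a.s. Then it is the limit of a family of weak solutions of the microscopic model for which $\cR_\eps\to0$.
\end{Cor}

\section{Proofs of Propositions \ref{P-Traj}, \ref{P-Exist} and \ref{P-Uniq}}

\begin{proof}[Proof of Proposition \ref{P-Traj}]
Draw $N+\lceil N^{3/4}\rceil$ independent labels with law $P$, and replace $r_i^{in}$ by $\max(r_i^{in},\eta)$. A union bound over a time grid of mesh $\eps^{2/3}$ shows that two given trajectories come within a distance $\eps^{2/3}$ with probability $O(\eps^{4/3})$. The expected number of such pairs is $O(N^{2/3})$. With probability tending to $1$, we can therefore discard $\lceil N^{3/4}\rceil$ labels so that $d_\eps\ge\eps^{2/3}$. The empirical measure of the remaining ones converges to $P$ in probability.

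Apply Chernoff's bound for all $i$, all dyadic $\lambda\in[\eps^{1/3},1]$ and all times in a grid of mesh $\eps$. With probability tending to $1$, each droplet has at all times at most $C(N\lambda^3+\log N)$ neighbors within a distance $\lambda$. Summing over $\lambda$ gives
$$
K_\eps(\delta)\le C(\delta^2+\eps^{1/3}\log N)\,.
$$

Let $I'_\eps(\delta)$ be defined like $I_\eps(\delta)$, with all the samples, but with only those terms for which $d_{ij}\ge\eps^{2/3}$. Expanding the square and conditioning on $\omega_i$ shows that its expectation is at most $C(\delta^2+\eps^{1/3})$. Hence the sum of $I'_\eps(\delta)/\delta$ over the dyadic $\delta\in[\eps^{1/6},1]$ has bounded expectation. With probability at least $1/2$, one has $I'_\eps(\delta)\le C\delta$ for all these $\delta$. For each large $N$, we choose an outcome with all the properties above.
\end{proof}

We shall use the following remark. Every test function is a limit, with bounded Lipschitz constants and derivatives converging a.e., of test functions that are constant in $x$ \emph{near} the droplets. To see this, cut off $\phi-\phi_i$, or the potential $\cA_i(\phi-\phi_i)$ in the vector case, in a shell of width $\lambda\to0$ around $B_i$. In this shell the potential is $O(\lambda^2)$ and its first derivatives are $O(\lambda)$. In particular, for a vector test function $\Phi$ vanishing on the droplets, the identity $\cL_u(\Phi)=0$ is equivalent to
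\be\label{Rot}
\int u_\eps^{in}\cdot\Phi(0)+\int_0^\tau\!\!\int W_\eps\cdot\pa_t\Phi=\int_0^\tau\Big(\fa_\eps(W_\eps,\Phi)+\int(\Curl W_\eps\times W_\eps)\cdot\Phi\Big)\,.
\ee

\begin{proof}[Proof of Proposition \ref{P-Exist}]
Fix $\eps$ such that $d_\eps>8\eps$, and omit it from the notation.

Assume first that the $b_i$ are given Lipschitz functions with values in $[0,b_*]$, and that $r_i\dot r_i=-b_i$ with $r_i\ge\eta$. Then $S$ and $\ell$ are given bounded fields. For $n\ge1$, Leray's method provides a divergence free weak solution in $\bR^3$ of
$$
\pa_t(w_n+\ell)-\nu\Delta(w_n+\ell)+\Curl(w_n+\ell)\times(S+\ell+w_n)+n\indc_{\bR^3\setminus A(t)}w_n+\grad p_n=0\,.
$$
It satisfies (\ref{En1}) with the additional term $n\iint_{\bR^3\setminus A}|w_n|^2$ on the left. Thus a subsequence converges to some $w$ in $\cV$ weak-*, and to $0$ in $L^2$ on the droplets.

We claim that the convergence is strong in $L^2(0,\tau;L^2_{loc})$. If $\Phi$ is smooth, divergence free and compactly supported in the gas, the functions $t\mapsto\int w_n\cdot\Phi$ are equicontinuous. After a further extraction, the following therefore holds for a.e. $t$: one has $w_n(t)\to0$ in $L^2(\bR^3\setminus A(t))$, and $\int(w_n(t)-w(t))\cdot\Phi\to0$ for all divergence free $\Phi\in C_c^\infty(A(t))$. These $\Phi$ are dense among the divergence free fields of $H_0^1(A(t))$. Hence $w_n(t)\to w(t)$ in $L^2_{loc}$ along any subsequence that is bounded in $H^1$. The set of times where $\|w_n(t)\|_{H^1}>K$ has measure $O(K^{-2})$, and the claim follows by dominated convergence.

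Since $S$ tends to $0$ at infinity, we can now pass to the limit in (\ref{En1}), and in (\ref{Rot}) for $\Phi$ compactly supported in the gas. The remark above gives (\ref{Rot}) in general.

To construct $T$ and $Y$, approximate $w$ in $L^2((0,\tau)\times\bR^3)$ by smooth divergence free fields compactly supported in the gas. Map $A(t)$ onto $A(0)$ by a diffeomorphism that is smooth in $x$ and Lipschitz in $t$. The equations for $T$ and $Y$ become linear parabolic variational problems with bounded coefficients, in the space of functions of $H^1(A(0))$ that are constant on each sphere. The pivot space is $L^2(A(0))\times\bR^N$ for $T$ and $L^2(A(0))$ for $Y$. They are solved by Lions' theorem \cite[Chapter 3]{LM}, and their energy identities give (\ref{En2}). Multiplying the equation for $Y$ by $(Y-1)_+$ or by $-Y_-$ gives the boundary terms $\frac12\sum_i\dot m_i(y_i-1)_+^2$ and $\sum_i\dot m_i((y_i)_-+\frac12(y_i)_-^2)$. Both are nonpositive, so that $0\le Y\le1$. Weak limits yield $T$ and $Y$ for the drift $u$.

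Now replace $s_i(t)$ by $s_i(t-h)$ in the formula for $b_i$ in (\ref{Micro4}), with $s_i=0$ for negative times. On each interval $[kh,(k+1)h]$, the functions $r_i$ and $b_i$ are determined by the past. The construction above therefore gives a solution step by step, each step starting from a weak limit of the previous one at its final time. The bounds (\ref{Lip}), (\ref{En1}) and (\ref{En2}) are uniform in $h$.

Let $h\to0$ along a subsequence. The functions $r_i,b_i,s_i$ converge uniformly, $T,Y,y_i$ converge weakly, and $w$ converges strongly in $L^2(0,\tau;L^2_{loc})$ by the argument above. Let $\zeta_\lambda$ be a cutoff equal to $1$ within a distance $\lambda$ of the limiting ball $B_i(t)$, and to $0$ beyond the distance $2\lambda$. By (\ref{Weak}), $cm_i\theta_i+\int_AT\zeta_\lambda$ is bounded in $H^1(0,\tau)$ as $h\to0$, while $\int_AT\zeta_\lambda=O(\sqrt\lambda)$. Hence $\theta_i$ converges strongly. We can pass to the limit in (\ref{Micro4}), (\ref{En1}), (\ref{En2}), and in (\ref{Weak}) for test functions that are constant near the droplets. The remark above concludes the proof.
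\end{proof}

\begin{proof}[Proof of Proposition \ref{P-Uniq}]
We mark the regular solution with a bar, and the differences between the two solutions with a hat: $\hat T=T-\bar T$, and so on. Since $\frac d{dt}r^2\ge-2b_*$, it is enough to prove that the solutions agree on any interval $[0,t_1]$ on which $r\ge r_0/2$; one then increases $t_1$ by steps of fixed length. Set
$$
\cE(t):=\|\hat W\|^2+\|\hat T\|^2+\|\hat Y\|^2+\int_\Omega(\hat r^2+\hat\theta^2)dP\,.
$$
The functions $\bar u$, $\bar T$ and $\bar\theta$ are bounded, and $\beta$ is bounded and Lipschitz. Since $\rho\le C_0$, the system (\ref{Drop}) gives $\frac d{dt}\int(\hat r^2+\hat\theta^2)dP\le C\cE$.

If $g\in L^2(P)$, the image of $gP$ under $\omega\mapsto X(t)$ has a density whose $L^2$ norm is at most $\sqrt{C_0}\|g\|_{L^2(P)}$. Hence $\|\hat S\|_{H^1}\le C\|\hat Q\|\le C\sqrt\cE$. Likewise $\|\hat\cF\|+\|\hat\Sigma\|\le C\sqrt\cE$, where $\Sigma$ is the right hand side of the equation for $T$.

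The momentum equation says that $\pa_tW+\Curl W\times u-\nu\Delta W-\cF$ is a gradient. Since $\bar W$ is bounded, it satisfies (\ref{EnLim}) with equality, and $\int W\cdot\bar W$ can be computed by mollification as in Serrin's uniqueness theorem \cite{Ser}. With (\ref{EnLim}), this gives
$$
\tfrac12\|\hat W(t)\|^2+\nu\int_0^t\|\grad\hat W\|^2\le\int_0^t\!\!\int\big(\hat\cF-\Curl\hat W\times\bar u-\Curl W\times\hat S\big)\cdot\hat W\,.
$$
The last term is bounded by $\|\grad W\|\|\hat S\|_{L^6}\|\hat W\|_{L^3}$. Hence the right hand side is at most $\int_0^t(\nu\|\grad\hat W\|^2+C(1+\|\grad W\|^2)\cE)$.

Finally,
$$
\pa_t\hat T+u\cdot\grad\hat T-\ka\Delta\hat T=\hat\Sigma-4\pi Q\hat T-\Div(\bar T\hat u)\,.
$$
Since $u\cdot\grad\hat T$ is integrable, we can multiply by a bounded truncation of $\hat T$ and then remove the truncation. As $\Div u=4\pi Q$ is bounded, we get $\|\hat T(t)\|^2\le C\int_0^t\cE$. The same holds for $\hat Y$, and Gronwall's lemma gives $\cE=0$.
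\end{proof}

\section{Proof of the homogenization limit}

\begin{proof}[Proof of Theorem \ref{T-Hom}]
The argument has eight steps. The four lemmas stated along the way are proved in the next section.

We use two auxiliary parameters $M\ge2$ and $\delta>0$, and always let $\eps\to0$ first. In particular the balls $O_i:=B(X_i,2M\eps)$ are disjoint; their union is denoted by $O$. We write $[g]_i$ for the mean of $g$ on the sphere $\pa B(X_i,M\eps)$, and $g^\delta(x)$ for its mean on the ball $B(x,\delta)$, and we set $g_i^\delta:=g^\delta(X_i)$. The constants $C$ do not depend on $\eps,M,\delta$, while $C_M$ may depend on $M$. For a quantity $q$ depending on $\eps$ and $\delta$, the notation $q\simeq0$ means that $\lim_{\delta\to0}\varlimsup_{\eps\to0}|q|=0$.

\smallskip
\noindent
\textit{Step 1: uniform bounds.}

\begin{Lem}\label{L-Mean}
For all $t$ and all $g\in H^1(\bR^3)$, one has
\begin{align}
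&\eps\sum_i\Big(r_i\Big|\frac1{|\pa B_i|}\int_{\pa B_i}g\Big|^2+|[g]_i|^2+|g_i^\delta|^2\Big)\le C\|\grad g\|^2\,,\label{Ma}
\\
&\frac1{\eps^2}\int_O|g|^2+\sum_i\int_{O_i}\frac{|g|^2}{d_i^2}\le C_M\|\grad g\|^2\,,\label{Mb}
\\
&\eps\sum_i\big|[g]_i-g_i^\delta\big|^2\le C\Big(\frac1M+K_\eps(2\delta)\Big)\|\grad g\|^2\,.\label{Mc}
\end{align}
Moreover $\|S_\eps(t)\|\le C$.
\end{Lem}

\begin{Lem}\label{L-Hardy}
There is $\nu'<\nu$ such that, for all small $\eps$, all $t$ and all $w\in H^1(\bR^3)$ vanishing on the droplets,
$$
\big\||S_\eps|w\big\|\le\nu'\|\grad w\|+C\Big\|\frac w{1+|x|}\Big\|\,.
$$
\end{Lem}

If $w$ is also divergence free, then $\|\Curl w\|=\|\grad w\|$, and therefore
\be\label{Coerc}
\fa_\eps(w,w)\ge\frac{\nu-\nu'}2\|\grad w\|^2-C\Big\|\frac w{1+|x|}\Big\|^2\,.
\ee

Set $e_i:=1+\eps\sum_{j\ne i}d_{ij}^{-2}$. By (H2) one has $\eps\sum_{j\ne i}d_{ij}^{-1}\le C$, so that $\eps e_i\le\eps+C\eps/d_\eps$. With (H3), this gives
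\be\label{ei}
\sup_t\max_i\eps e_i\to0\,,\qquad\int_0^\tau\eps\sum_ie_i^2\,dt\le C\,.
\ee
By (\ref{Lip}) and (H1), one has on $O_i$
\be\label{Sext}
|S^{(i)}|+d_\eps|\grad S^{(i)}|+\eps|\pa_tS^{(i)}|\le Ce_i\,,\qquad|\ell_\eps|+\eps|\grad_{t,x}\ell_\eps|\le Ce_i\indc_{d_i<2\eps}\,.
\ee
Thus $\ell_\eps\to0$ in $L^\infty(0,\tau;L^2)$, and $\grad_{t,x}\ell_\eps$ is bounded in $L^2((0,\tau)\times\bR^3)$. By (\ref{Mb}) with $M=2$,
\be\label{ellterms}
\Big|\int(\Curl W_\eps\times\ell_\eps+\pa_t\ell_\eps)\cdot w_\eps\Big|\le C\big(\max_i\eps e_i\,\|\grad W_\eps\|+\eps\|\pa_t\ell_\eps\|\big)\|\grad w_\eps\|\,.
\ee
Besides $|\fa_\eps(\ell_\eps,w_\eps)|\le C\|\grad\ell_\eps\|\|w_\eps\|_{H^1}$ by Lemma \ref{L-Hardy}. Hence (\ref{En1}), (\ref{Coerc}) and Gronwall's lemma show that $w_\eps$ and $W_\eps$ are bounded in $\cV$.

By (\ref{Ma}), one has $\sum_i|\dot m_i\theta_i|\le C\eps\sum_ir_i|\theta_i|\le C\|\grad T_\eps\|$. Thus (\ref{En2}) shows that $T_\eps$ and $Y_\eps$ are bounded in $\cV$, and
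\be\label{theta2}
\int_0^\tau\eps\sum_ir_i\theta_i^2\,dt\le C\,.
\ee

\smallskip
\noindent
\textit{Step 2: compactness properties.}

Let $\phi,\Phi\in C_c^\infty(\bR^3)$ with $\Div\Phi=0$. The functions
$$
\phi_\eps:=\Big(1-\sum_i\zeta\Big(\frac{x-X_i}\eps\Big)\Big)\phi\,,\qquad\Phi_\eps:=\Phi-\sum_i\cK_i\Phi
$$
are uniformly bounded and vanish on the droplets. They differ from $\phi$ and $\Phi$ only on the balls $B(X_i,2\eps)$, whose total volume is $O(\eps^2)$, and their derivatives are $O(1/\eps)$ there. Use (\ref{Weak}), (\ref{Rot}), (\ref{Mb}) and the bound on $u_\eps$ in $L^\infty(0,\tau;L^2)$. It follows that $\int T_\eps\phi_\eps$, $\int Y_\eps\phi_\eps$ and $\int W_\eps\cdot\Phi_\eps$ are bounded in $H^1(0,\tau)$.

Along a subsequence, $W_\eps,T_\eps,Y_\eps$ therefore converge weakly in $L^2(\bR^3)$, uniformly in $t$ outside a negligible set. The limits $W,T,Y\in\cV$ are weakly continuous, with initial values $u^{in},T^{in},Y^{in}$. By the bound in $L^2(0,\tau;H^1)$ and Rellich's theorem, the convergence is strong in $L^2(0,\tau;L^2_{loc})$.

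Let $U$ stand for $W$, $T$ or $Y$. For fixed $\delta$, the function $U^\delta$ is continuous in $(t,x)$, and $U_\eps^\delta\to U^\delta$ in $L^2(0,\tau;L^\infty_{loc})$. Hence (\ref{Mc}) gives
\be\label{Amb}
\varlimsup_{\eps\to0}\int_0^\tau\eps\sum_i\big|[U_\eps]_i-U_i^\delta\big|^2dt\le\frac CM+C\varlimsup_{\eps\to0}K_\eps(2\delta)\,.
\ee

\smallskip
\noindent
\textit{Step 3: the fluxes at each droplet.}

\begin{Lem}\label{L-Scal}
Let $(U,k,U_i)$ be $(T_\eps,\ka,\theta_i)$ or $(Y_\eps,D,y_i)$. Let $g_i$ be Lipschitz functions with compact support in $[0,\tau)$ such that $|g_i|\le1$. Assume that $\int|\dot g_i|\le1$ in the first case, and that $\int|\dot g_i|\le1/\eps$ in the second. Then
$$
\sum_i\Big|\Big\la J_i^U-4\pi\eps r_i\big(b_iU_i+k\alpha(b_i/k)(U_i-[U]_i)\big),g_i\Big\ra\Big|\le\frac CM+C_M\sqrt\eps\,.
$$
\end{Lem}

\begin{Lem}\label{L-Force}
One has
$$
\varlimsup_{\eps\to0}\sum_i\big\|F_i-\eps\nu r_i\gamma(b_i/\nu)([W_\eps]_i+E_i-V_i)\big\|_*\le\frac C{\sqrt M}\,.
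$$
\end{Lem}

In these estimates, replace $[T_\eps]_i,[Y_\eps]_i,[W_\eps]_i$ by $T_i^\delta,Y_i^\delta,W_i^\delta$. Using (\ref{Amb}) and letting $M\to\infty$, we see that the resulting sums are $\simeq0$. In view of the formula for $J_i^T$, the first of them gives
\be\label{ApprT}
\eps\sum_i\esssup_t\Big|r_i^3\theta_i(t)-(r_i^{in})^3\theta_i^{in}-\int_0^tH(r_i,\theta_i,b_i,T_i^\delta)\Big|\simeq0\,,
\ee
where
$$
H(r,\theta,b,T):=\frac{3r}c\big(\ka\alpha(b/\ka)(T-\theta)-b(c\theta+L)\big)\,.
$$
Since $b=D\alpha(b/D)(e^{b/D}-1)$, the second gives
\be\label{ApprY}
\eps\sum_i\Big|\int_0^\tau g_ir_i\alpha(b_i/D)\big((1-y_i)e^{b_i/D}-(1-Y_i^\delta)\big)dt\Big|\simeq0
\ee
for all Lipschitz $g_i$ with $|g_i|+\eps|\dot g_i|\le C$. The condition on the support of $g_i$ is not needed here, since the integrand is bounded.

\smallskip
\noindent
\textit{Step 4: Spalding's law.}

Set $\bar b_i:=\beta(\theta_i,Y_i^\delta)\in[0,b_*]$. We claim that
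\be\label{Spal}
\eps\sum_i\int_0^\tau r_i|b_i-\bar b_i|^2dt\simeq0\,.
\ee

Let $\tilde b_i(t)$ be the mean of $\bar b_i$ over $(t-\sqrt\eta,t)$, where $\bar b_i:=0$ for negative times. We first check that
\be\label{Smooth}
\eps\sum_i\int_0^\tau r_i|\tilde b_i-\bar b_i|dt\simeq0\,.
\ee
For $\lambda>0$, the times where $r_i<\lambda$ contribute at most $C\lambda$. If $r_i(t)\ge\lambda$ and $0<h<t$, then
$$
\lambda^3|\theta_i(t-h)-\theta_i(t)|\le|(r_i^3\theta_i)(t-h)-(r_i^3\theta_i)(t)|+3b_*h|\theta_i(t)|\,.
$$
One has $\eps\sum_i\int_0^\tau|H|\le C$ by (\ref{Ma}) and (\ref{theta2}). Hence, by (\ref{ApprT}), the right hand side is $\simeq0$ after integration over these times and averaging in $i$, uniformly for $h\le\sqrt\eta$. Since the $Y_i^\delta$ are equicontinuous for fixed $\delta$ and $\beta$ is Lipschitz, (\ref{Smooth}) follows.

Next we use the kinetic law. Set $\xi_i:=(r_i-\eta)s_i/\eta$, so that $b_i=\Pi(\xi_i)$ and $|\xi_i|\le1/\eta$. By (\ref{Micro4}),
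$$
(r_i-\eta)(Y_s(\theta_i)-y_i)=\eta\xi_i-\eta\dot r_is_i+\eta^2\dot\xi_i\,.
$$
Multiply by $b_i-\tilde b_i$ and integrate. Since $(\xi_i-b_i)(b_i-\tilde b_i)\ge0$, the first term gives at least $-C\eta$. The second is $O(\eta)$ because $\int|\dot r_i|\le1$. In the third, $\dot\xi_i\Pi(\xi_i)$ is the derivative of a function of size $O(1/\eta)$, and $\int\dot\xi_i\tilde b_i=O(\eta^{-3/2})$ by integration by parts. Therefore
\be\label{Mint}
\int_0^\tau r_i(b_i-\tilde b_i)(Y_s(\theta_i)-y_i)dt\ge-C\sqrt\eta\,.
\ee

Finally, set
$$
G_i:=(1-Y_i^\delta)e^{-b_i/D}-(1-Y_s(\theta_i))\,.
$$
By the definition of $\beta$, one has $G_i\le(1-Y_s(\theta_i))(e^{(\bar b_i-b_i)/D}-1)$, with equality if $\bar b_i>0$. In particular equality holds when $b_i<\bar b_i$. Hence
$$
|b_i-\bar b_i|^2\le-C(b_i-\bar b_i)G_i\,.
$$
Multiply by $\eps r_i$, integrate and sum. By (\ref{Smooth}), we may replace $\bar b_i$ by $\tilde b_i$ on the right. By (\ref{ApprY}) with $g_i=(b_i-\tilde b_i)e^{-b_i/D}/\alpha(b_i/D)$, we may then replace $G_i$ by $Y_s(\theta_i)-y_i$. Now (\ref{Mint}) gives (\ref{Spal}).

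\smallskip
\noindent
\textit{Step 5: the distribution of the droplets.}

In the unknowns $r^3$ and $r^3\theta$, the system (\ref{Drop}) reads
\be\label{IntODE}
\big[r^3\big]_0^t=-3\int_0^tr\beta(\theta,Y)\,,\qquad\big[r^3\theta\big]_0^t=\int_0^tH(r,\theta,\beta(\theta,Y),T)\,.
\ee
Let $\lambda>0$. On $\{r\ge\lambda/2\}$, the integrands are locally Lipschitz and have linear growth in $\theta$, with constants proportional to $1+|T|$. Consider the time interval where $r\ge\lambda$. By Gronwall's lemma, the solution depends there uniformly continuously, in the sup norm, on three things: the initial data, the pair $(T,Y)$ in bounded sets of $L^2(0,\tau)$, and an additive defect in (\ref{IntODE}) that is small in $L^\infty(0,\tau)$. After this interval the radii stay small, because they are nonincreasing.

Let $(r^\delta,\theta^\delta)(t,\omega)$ be the solution with $(T^\delta,Y^\delta)(t,X(t))$ in place of $(T,Y)$. The stability just described has three consequences.
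\begin{itemize}
\item For each $t$, $r^\delta$ is continuous in $\omega$, and so is $\theta^\delta$ where $r^\delta>0$.
\item As $\delta\to0$, $(T^\delta,Y^\delta)\to(T,Y)$ in $L^2(dt\,dP)$. Hence $r^\delta\to r$ uniformly in $t$, and $\theta^\delta\to\theta$ uniformly on $\{r\ge\lambda\}$, in $P$-probability.
\item By (\ref{theta2}), (\ref{ApprT}) and (\ref{Spal}), $(r_i,\theta_i)$ solves the system for $(r^\delta,\theta^\delta)(\cdot,\omega_i)$ up to a defect whose sup norm, averaged in $i$, is $\simeq0$. By (\ref{Ma}), $\|T_i^\delta\|_{L^2(0,\tau)}\le K$ for all but a fraction $O(K^{-2})$ of the droplets. Hence, for each $\lambda>0$,
\end{itemize}
\be\label{Close}
\eps\sum_i\min\Big(1,\esssup_t\big(|r_i-r^\delta(t,\omega_i)|+\indc_{r^\delta\ge\lambda}|\theta_i-\theta^\delta(t,\omega_i)|\big)\Big)\simeq0\,.
\ee

To prove b), replace $(r_i,\theta_i)$ by $(r^\delta,\theta^\delta)(t,\omega_i)$, let $\eps\to0$ with the help of (H1), and then let $\delta\to0$.

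After a further extraction, the convergence in b) holds for a.e. $t$ and all $G$. By Fatou's lemma, $\iint r\theta^2df\,dt\le C$. Using (\ref{theta2}) to control the regions where $r$ is small or $|\theta|$ is large, we extend b) to all $G(t,x,v,r,\theta)$ that are measurable in $t$, continuous in the other variables, and bounded by $Cr(1+|\theta|)$.

With (\ref{Spal}), we deduce that $\eps\sum_ir_ib_i\delta_{X_i}\to Q(t)$ weakly for a.e. $t$, along a subsequence. Since $S_\eps$ is bounded in $L^\infty(0,\tau;L^2)$, it converges weak-* to $S$. This completes the proof of a). Moreover
\be\label{EiS}
\int_0^\tau\eps\sum_i|E_i-S(t,X_i)|^2dt\to0\,.
\ee
Indeed, split the kernel $x/|x|^3$ with the cutoff $\zeta(x/\delta)$. The contribution of the regular part converges uniformly in $x$ on bounded sets, for a.e. $t$, and is bounded. The contribution of the singular part to (\ref{EiS}) is at most $C(I_\eps(2\delta)+\delta^2)$.

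\smallskip
\noindent
\textit{Step 6: passing to the limit in the equations for the gas.}

Let $\phi,\Phi\in C_c^\infty([0,\tau)\times\bR^3)$ with $\Div\Phi=0$. Set $\phi_i:=\phi(t,X_i)$ and $\Phi_i:=\Phi(t,X_i)$, and consider the test functions
$$
\phi_\eps:=\phi-\sum_i\zeta\Big(\frac{x-X_i}\eps\Big)(\phi-\phi_i)\,,\qquad\Phi_\eps:=\Phi-\sum_i\cK_i(\Phi-\Phi_i)\,.
$$
They are uniformly Lipschitz, and they coincide with $\phi$ and $\Phi$ outside the balls $B(X_i,2\eps)$. By (\ref{Mb}), $T_\eps,Y_\eps,W_\eps$ tend to $0$ in $L^2$ on the union of these balls. Hence, by a), $\cL_T(\phi_\eps)$ and $\cL_Y(\phi_\eps)$ converge to the weak forms of the left hand sides of the last two equations in (\ref{Gas}).

The same argument applies to all the terms of $\cL_u(\Phi_\eps)$, except those containing $\grad S_\eps$ or $S_\eps\otimes S_\eps$. These can be computed exactly. Since $S_\eps$ is a harmonic gradient in $A$, and $S^{(i)}$ is a harmonic gradient in $B_i$,
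$$
\ba
\int_A\grad S_\eps:\grad\Phi_\eps&=-\sum_i\Phi_i\cdot\int_{\pa B_i}\pa_nS_\eps=0\,,
\\
\int_AS_\eps\otimes S_\eps:\grad\Phi_\eps&=\sum_i\Phi_i\cdot\int_{\pa B_i}\big(\tfrac12|S_\eps|^2n-(S_\eps\cdot n)S_\eps\big)=-4\pi\eps\sum_ir_ib_iE_i\cdot\Phi_i\,.
\ea
$$
In the last integral, the term quadratic in $S_i$ vanishes by symmetry, and the term quadratic in $S^{(i)}$ vanishes by the divergence theorem. The cross term is $-|S_i|S^{(i)}$, and we have used the mean value property.

By (\ref{EiS}), the last expression converges in $L^1(0,\tau)$ to
$$
-4\pi\int QS\cdot\Phi=\int S\otimes S:\grad\Phi\,.
$$
Also $\int\grad S:\grad\Phi=0$. Thus $\cL_u(\Phi_\eps)$ converges to the weak form of the left hand side of the momentum equation in (\ref{Gas}).

On the right hand side of (\ref{Weak}), the functions $\phi_i$ and $\Phi_i$ are uniformly Lipschitz, so that Step 3 applies. By (\ref{Spal}), (\ref{theta2}) and (\ref{EiS}), we may replace $b_i$ by $\bar b_i$ and $E_i$ by $S(t,X_i)$. By Step 5, the resulting sums converge as $\eps\to0$ to the right hand sides of (\ref{Gas}), tested against $\phi$ or $\Phi$, with $(S+W^\delta,T^\delta,Y^\delta)$ in place of $(u,T,Y)$. Letting $\delta\to0$ gives (\ref{Gas}). Its right hand sides are in $L^2$ because $\rho\le C_0$ and $\iint r\theta^2df\,dt\le C$.

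\smallskip
\noindent
\textit{Step 7: the energy inequality.}

Let $\vartheta\ge0$ be smooth and nonincreasing, with compact support in $[0,\tau)$. By (\ref{En1}) and (\ref{ellterms}), the inequality (\ref{EnLim}) follows from
\be\label{Lsc}
\varliminf_{\eps\to0}\int_0^\tau\vartheta\,\fa_\eps(W_\eps,w_\eps)\ge\int_0^\tau\vartheta\Big(\fa(W,W)-\int\cF\cdot W\Big)\,.
\ee
Let $0<\lambda<1$, and choose a divergence free $\Phi\in C_c^\infty((0,\tau)\times\bR^3)$ within a distance $\lambda$ of $W$ in $L^2(0,\tau;H^1)$. With the correctors $\cD_i$ of Lemma \ref{L-Cell}, set
$$
Z_i:=\Phi(t,X_i)+E_i-V_i\,,\qquad\Phi_\eps:=\Phi-\sum_i\big(\cK_i(\Phi-Z_i)+\cD_iZ_i\big)\,,\qquad w'_\eps:=w_\eps-\Phi_\eps\,.
$$
The field $\Phi_\eps$ vanishes on the droplets and equals $\Phi$ outside $O$. On $O_i$ one has
\be\label{Phieps}
|\Phi_\eps-\Phi|+d_i|\pa_t(\Phi_\eps-\Phi)|\le C_{M,\Phi}\,e_i\,.
\ee
By (H1) and (\ref{ei}), the upper limits of $\int\eps\sum_i(|Z_i|^2+|\Phi(t,X_i)|^2)dt$ and of $\|w'_\eps\|_{L^2H^1}$ are bounded independently of $M$ and $\lambda$. Besides $w'_\eps\to W-\Phi$ in $L^2(0,\tau;L^2_{loc})$. We write
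$$
\fa_\eps(W_\eps,w_\eps)=\fa_\eps(W_\eps,\Phi_\eps)+\fa_\eps(w'_\eps,w'_\eps)+\fa_\eps(\Phi_\eps+\ell_\eps,w'_\eps)\,,
$$
and integrate each term against $\vartheta$.

For the first term, use (\ref{Rot}) with the test function $\vartheta\Phi_\eps$. By (\ref{Phieps}), (\ref{Mb}) and (\ref{ei}), replacing $\Phi_\eps$ by $\Phi$ in the other terms of (\ref{Rot}) produces an error that tends to $0$. In view of the limiting momentum equation, the first term converges to $\int\vartheta(\fa(W,\Phi)-\int\cF\cdot\Phi)$. This is the right hand side of (\ref{Lsc}) up to $O(\lambda)$.

By (\ref{Coerc}), the lower limit of the second term is at least $-C\lambda^2$.

For the third term, observe that
$$
\Phi_\eps+\ell_\eps=\Phi-\sum_i\cD_iZ_i+\sum_i\cK_i\big(E_i-S^{(i)}+\Phi(t,X_i)-\Phi\big)\,.
$$
The last sum tends to $0$ in $L^2(0,\tau;H^1)$ by (\ref{Sext}), since $\eps/d_\eps\to0$. By Lemma \ref{L-Hardy}, it does not contribute. The contribution of $\Phi$ converges to $\int\vartheta\,\fa(\Phi,W-\Phi)=O(\lambda)$. In $\sum_i\fa_\eps(\cD_iZ_i,w'_\eps)$, split $S_\eps=S_i+S^{(i)}$. By (\ref{CellD}) and (\ref{Mb}), this sum is bounded by
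$$
\Big(\eps\sum_i|Z_i|^2\Big)^{1/2}\Big(C\Big(\eps\sum_i|[w'_\eps]_i|^2\Big)^{1/2}+\Big(\frac C{\sqrt M}+C_M\max_i\eps e_i\Big)\|\grad w'_\eps\|\Big)\,.
$$
As in (\ref{Amb}), and since $\rho\le C_0$, one has $\varlimsup\int\eps\sum_i|[w'_\eps]_i|^2dt\le C(M^{-1}+\lambda^2)$. Thus the third term is $O(\lambda+M^{-1/2})$ in the limit. Letting $M\to\infty$ and $\lambda\to0$ proves (\ref{Lsc}). Hence $(u,T,Y)$ is a weak solution.

\smallskip
\noindent
\textit{Step 8: the defect in Newton's law.}

Let $\cN^\delta$ be defined like $\cN$, with $r^\delta,\theta^\delta,Y^\delta$ and $S+W^\delta$ in place of $r,\theta,Y$ and $u$. Write $m_i\dot V_i=\frac d{dt}(m_iV_i)-\dot m_iV_i$. Then Lemma \ref{L-Force}, (\ref{Amb}), (\ref{Spal}), (\ref{Close}) and (\ref{EiS}) give
$$
\cR_\eps-\eps\sum_i\sup_t|\cN^\delta(t,\omega_i)|\simeq0\,.
$$
The function $\omega\mapsto\sup_t|\cN^\delta(t,\omega)|$ is bounded and continuous on $\Omega$. As $\delta\to0$, it converges to $\sup_t|\cN|$ in probability and remains bounded in $L^2(P)$. This proves c). The last statement of the theorem follows from Proposition \ref{P-Uniq}.
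\end{proof}

\begin{proof}[Proof of Corollary \ref{C-Will}]
Since $\frac d{dt}r^3=-3r\beta$, the identity $\cN(\cdot,\omega)=0$ is equivalent to (\ref{Drag}) on the interval where $r>0$. In that case (\ref{Will}) follows from the chain rule. This proves a).

In b), the accelerations are bounded by (\ref{Drag}), so that Proposition \ref{P-Traj} provides trajectories. Take $u_\eps^{in}=\Phi_n+\sum_i\cK_i(V_i-\Phi_n)$ at $t=0$, where the $\Phi_n\in C_c^\infty$ are divergence free and converge to $u^{in}$ in $L^2$, and where $n\to\infty$ slowly enough. Take $Y_\eps^{in}=Y^{in}$, and let $T_\eps^{in}$ be equal to $T^{in}$ in $A(0)$ and to $\theta_i^{in}$ in $B_i(0)$. Then apply Proposition \ref{P-Exist} and Theorem \ref{T-Hom}.
\end{proof}

\section{Proof of Lemmas \ref{L-Mean}, \ref{L-Hardy}, \ref{L-Scal} and \ref{L-Force}}

\begin{proof}[Proof of Lemma \ref{L-Mean}]
Let $(\mu|\mu'):=\iint\frac{d\mu(x)d\mu'(y)}{4\pi|x-y|}$ be the inner product of $\dot H^{-1}(\bR^3)$. Schur's test for the Gram matrix of signed measures $\mu_1,\ldots,\mu_N$ gives
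$$
\sum_i\Big|\int g\,d\mu_i\Big|^2\le\|\grad g\|^2\max_i\sum_j|(\mu_i|\mu_j)|\,.
$$
By Newton's theorem, the inner product of two radial probability measures centered at $X_i$ and $X_j$ is at most $1/(4\pi d_{ij})$. The uniform probability measure on a sphere or a ball of radius $R$ has squared norm $O(1/R)$. Since $\eps\sum_{j\ne i}d_{ij}^{-1}\le C$, we obtain (\ref{Ma}) for any $\delta\ge\eps$. The same bounds give $\|S_\eps\|^2=(\Div S_\eps|\Div S_\eps)\le C$.

The Hardy and Poincar\'e inequalities in the ball $O_i$ give
$$
\int_{O_i}\frac{|g|^2}{d_i^2}\le C\int_{O_i}|\grad g|^2+CM\eps\,|g_i^{2M\eps}|^2\,,
$$
so that (\ref{Mb}) follows from (\ref{Ma}).

For (\ref{Mc}), let $\mu_i$ be the difference of the uniform probability measures on $\pa B(X_i,M\eps)$ and on $B(X_i,\delta)$. Its potential vanishes outside $B(X_i,\delta)$. Hence $|(\mu_i|\mu_j)|\le\indc_{d_{ij}<2\delta}/(\pi d_{ij})$ for $j\ne i$, while $(\mu_i|\mu_i)\le C/(M\eps)$.
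\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Hardy}]
We use the classical vector field proof of Hardy inequalities, with a screened version of the potential of $S_\eps$. For $\lambda>0$ and $x\in A$, set
$$
\psi(x):=\eps\sum_ir_ib_i\frac{e^{-\lambda d_i}}{d_i}\,,\qquad\hbox{ so that }\Delta\psi=\lambda^2\psi\,.
$$
If $X_i$ is the center closest to $x$, then $d_j\ge d_{ij}/2$ for $j\ne i$, and $d_i\ge\eps r_i$. Hence
$$
0\le\psi\le b_*+2b_*\Big(K_\eps(\delta)+\frac{e^{-\lambda\delta/2}}\delta\Big)\,.
$$
Fix $b'\in(b_*,\pi\nu)$. By (H2), we can choose $\delta$ and then $\lambda$ so that $\psi\le b'$ for all small $\eps$. The function $(1-e^{-\lambda|x|})/|x|$ is Lipschitz continuous, and the centers stay in a bounded set. Therefore
$$
|S_\eps+\grad\psi|+\sqrt\psi\le\frac C{1+|x|}\quad\hbox{ in }A\,.
$$

Choose $k\in(1/\nu,\pi/b')$. The function $\Theta:=\tan(k(\psi-b'/2))$ is bounded, since $kb'/2<\pi/2$. The vector field $\Xi:=k\Theta\grad\psi$ satisfies
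$$
\Div\Xi-|\Xi|^2=k^2|\grad\psi|^2+k\lambda^2\Theta\psi\,.
$$
For each component of $w$, an integration by parts gives
$$
0\le\int_A|\grad w+\Xi w|^2=\int_A|\grad w|^2-\int_A(\Div\Xi-|\Xi|^2)w^2\,.
$$
Thus $k^2\||\grad\psi|w\|^2\le\|\grad w\|^2+C\|\sqrt\psi\,w\|^2$, and the lemma holds with $\nu'=1/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Scal}]
Set $z:=b_i/k$. Let $\chi_i$ be equal to $1$ on $B_i$, to $0$ for $d_i\ge M\eps$, and to
$$
\chi_i:=\frac{e^{z\eps r_i/d_i}-e^{zr_i/M}}{e^z-e^{zr_i/M}}\quad\hbox{ for }\eps r_i<d_i<M\eps\,.
$$
This expression is a smooth function of $(z,\eps r_i/d_i,r_i/M)$ on $[0,b_*/k]\times[0,1]\times[0,\frac12]$, including at $z=0$. By (\ref{Lip}), one has $|\grad_{t,x}\chi_i|\le C_M/d_i$.

In the shell, $\chi_i$ solves the adjoint equation $k\Delta\chi_i+S_i\cdot\grad\chi_i=0$. Green's formula therefore gives
$$
-\int_A(US_i-k\grad U)\cdot\grad\chi_i=4\pi\eps r_i\Big(b_iU_i+\frac{b_i}{e^{z(1-r_i/M)}-1}(U_i-[U]_i)\Big)\,.
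$$
The fraction is $k\alpha(z)+O(1/M)$. By (\ref{Ma}), the total error due to this $O(1/M)$ is at most $C/M$.

Apply (\ref{Weak}) with $\phi=g_i\chi_i$. It remains to bound the other terms of $\cL_U(\phi)$. The initial term and the term containing $\dot g_i$ contribute at most
$$
\sum_i\Big(\int_{O_i(0)}|U^{in}|+\int_0^\tau|\dot g_i|dt\ \esssup_t\int_{O_i}|U|\Big)\le C_M\sqrt\eps\,.
$$
Indeed $\int_{O_i}|T_\eps|\le C_M\eps^{3/2}$ and $\int_{O_i}|Y_\eps|\le C_M\eps^3$.

Finally, $u_\eps-S_i=W_\eps+S^{(i)}$. By (\ref{Mb}) and (\ref{Sext}), the terms containing $\pa_t\chi_i$ and $(u_\eps-S_i)\cdot\grad\chi_i$ are bounded at each time by
$$
C_M\sum_i\int_{O_i}\frac{|U|}{d_i}(|W_\eps|+e_i)\le C_M\,\eps\|\grad U\|\Big(\|\grad W_\eps\|^2+\eps\sum_ie_i^2\Big)^{1/2}\,.
$$
The time integral of this quantity is at most $C_M\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Force}]
As in \cite[Lemma 5.1]{HS1} for the steady Stokes system, we express the force through an average of the velocity around the droplet. Apply (\ref{Weak}) with $\Phi=\cC_ig_i$, where $\cC_i$ is given by Lemma \ref{L-Cell} and $g_i$ is a vector valued function as in the definition of $\|\cdot\|_*$. On $O_i$, write
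$$
u_\eps=S_i+V_i+v_i\,,\qquad v_i:=W_\eps+S^{(i)}-V_i\,.
$$
The field $v_i$ is divergence free and vanishes on $B_i$. By the mean value property, $[v_i]_i=[W_\eps]_i+E_i-V_i$.

The field $S_i$ is a gradient in $\bR^3$ and vanishes in $B_i$. It is therefore orthogonal in $L^2(A)$ to the divergence free fields $\pa_t\Phi$ and $V_i\cdot\grad\Phi$. The initial term and the terms $(u_\eps-S_i)\cdot\pa_t\Phi$ and $(u_\eps-S_i)^{\otimes2}:\grad\Phi$ are estimated as in the previous proof, with $|W_\eps|+e_i$ in place of $|U|$. Their total contribution is at most $C_M\sqrt\eps$.

By the computation of Step 6 applied to $S_i$ alone, the integrals over $A$ of $\grad S_i:\grad\Phi$ and of $S_i\otimes S_i:\grad\Phi$ vanish. Moreover
$$
\int_A(S_i\otimes V_i+V_i\otimes S_i):\grad\Phi=\int_AS_i\cdot\grad(V_i\cdot\Phi)=-4\pi\eps r_ib_iV_i\cdot g_i\,.
$$
Up to $O(\eps^3)$, this term cancels the term $-\dot m_iV_i$ of $J_i^u$ in (\ref{Weak}). We are left with
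$$
\sum_i\Big|\la F_i,g_i\ra+\int_0^\tau\!\!\int(\nu\grad v_i-v_i\otimes S_i-S_i\otimes v_i):\grad(\cC_ig_i)\Big|\le C_M\sqrt\eps\,.
$$
Now apply (\ref{CellC}). The sum of the errors is at most
$$
\frac C{\sqrt M}\int_0^\tau\Big(\eps\sum_i|[v_i]_i|^2+\sum_i\|\grad v_i\|^2_{L^2(O_i)}\Big)^{1/2}dt\,.
$$
By (\ref{Sext}), $\sum_i\|\grad S^{(i)}\|^2_{L^2(O_i)}\le C_M(\eps/d_\eps)^2\,\eps\sum_ie_i^2$. With (\ref{Ma}) and (\ref{ei}), the upper limit of the integral is bounded independently of $M$.
\end{proof}

\begin{appendix}

\section{Linearized Flow past a Blowing Sphere}

The next lemma provides the two correctors used above. The field $\cD_i$ comes from the Navier--Stokes equations linearized about a radial source flow, which is the problem considered in \cite{Duk1}. The field $\cC_i$ comes from the adjoint problem.

\begin{Lem}\label{L-Cell}
There are Lipschitz matrix fields $\cC_i(t,x)$ and $\cD_i(t,x)$ with divergence free columns, equal to the identity on $B_i$ and to $0$ outside $O_i$, with the following properties. Outside $B_i$,
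$$
|\cC_i|+d_i|\grad\cC_i|\le C\frac{\eps r_i}{d_i}\,,\qquad|\pa_t\cC_i|\le\frac C{d_i}\,,
$$
and the same bounds hold for $\cD_i$. Let $e$ be a unit vector, let $v\in H^1(O_i)$ be divergence free and vanish on $B_i$, and set $\Lambda:=(\eps/M)^{1/2}\|\grad v\|_{L^2(O_i)}$. Then
\be\label{CellC}
\Big|\int(\nu\grad v-v\otimes S_i-S_i\otimes v):\grad(\cC_ie)+\eps\nu r_i\gamma(b_i/\nu)\,e\cdot[v]_i\Big|\le\frac{C\eps}M|[v]_i|+C\Lambda\,,
\ee
and
\be\label{CellD}
\Big|\int\big(\nu\grad(\cD_ie):\grad v+(\Curl(\cD_ie)\times S_i)\cdot v\big)\Big|\le C\eps|[v]_i|+C\Lambda\,.
\ee
\end{Lem}

\begin{proof}
Let $z\in[0,\pi]$. Write $\varrho=|x|$, $n=x/\varrho$, $e_n=(e\cdot n)n$ and $e_\perp=e-e_n$. In the region $\varrho>1$, we solve
\begin{align}
\Delta\Phi+z\varrho^{-2}(\grad\Phi+\grad\Phi^\top)n&=\grad\varpi\,,\label{Adj}
\\
\Delta\Phi-z\varrho^{-2}\Curl\Phi\times n&=\grad\varpi\,,\label{Dir}
\end{align}
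with $\Div\Phi=0$, with $\Phi=e$ on the unit sphere, and with $\Phi\to0$ at infinity. We look for solutions of the form
$$
\Phi=\Curl(g(\varrho)\,e\times x)=2g\,e_n+(2g+\varrho g')e_\perp\,.
$$
Setting $G:=g''+4g'/\varrho$, one finds
$$
\ba
&\Delta\Phi=2G\,e_n+(2G+\varrho G')e_\perp\,,\qquad\Curl\Phi\times n=\varrho G\,e_\perp\,,
\\
&(\grad\Phi+\grad\Phi^\top)n=4g'e_n+(2g'+\varrho g'')e_\perp\,.
\ea
$$
A field $a_1(\varrho)e_n+a_2(\varrho)e_\perp$ with $a_1=(\varrho a_2)'$ is the gradient of $\varrho a_2\,e\cdot n$. Hence (\ref{Adj}) and (\ref{Dir}) reduce respectively to
$$
\varrho^2G''+4\varrho G'+z\Big(g'''+\frac{2g''}\varrho-\frac{6g'}{\varrho^2}\Big)=0\,,\qquad\varrho^2G''+4\varrho G'-zG'=0\,.
$$
Put $\sigma=1/\varrho$ and $g(\varrho)=h(\sigma)$, so that $G=\sigma^6(h'/\sigma^2)'$. The boundary conditions become $h(0)=0$, $h(1)=\frac12$ and $h'(1)=0$.

The first equation reads $(\sigma^2\pa_\sigma^2+4\sigma\pa_\sigma-4)(h''-zh')=0$. It holds as soon as $h''-zh'$ is a multiple of $\sigma$. We take
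\be\label{hAdj}
h'(\sigma)=c_1\Big(\frac{1+z\sigma}{1+z}-\frac{e^{z\sigma}-1-z\sigma}{e^z-1-z}\Big)\,.
\ee
The second equation says that $\pa_\sigma G$ is a multiple of $\sigma^2e^{-z\sigma}$. We take
\be\label{hDir}
h'(\sigma)=c_2\,\sigma^2\int_\sigma^1\lambda^{-6}\int_0^\lambda\mu^2e^{-z\mu}d\mu\,d\lambda\,.
\ee
In both formulas, the factor multiplying $c_1$ or $c_2$ vanishes at $\sigma=1$ and is positive on $(0,1)$; in (\ref{hAdj}) it is at least $\sigma-\sigma^2$. The condition $h(1)=\frac12$ therefore determines $c_1$ and $c_2$ as smooth functions of $z\in[0,\pi]$. In both cases
\be\label{Symb}
|\pa_z^j(\sigma\pa_\sigma)^kh|\le C_{j,k}\,\sigma\quad\hbox{ for all }j,k\ge0\,.
\ee

In the adjoint case, integrating (\ref{hAdj}) gives
$$
h'(0)=\frac{c_1}{1+z}=\frac{z(e^z-1-z)}{(z^2-2)e^z+2+2z}=\frac{\gamma(z)}{8\pi}\,.
$$
Here $h$ is smooth at $0$. Hence $\Phi=h'(0)(e+e_n)/\varrho+O(\varrho^{-2})$, an expansion that can be differentiated, and $\varpi=2h'(0)\,e\cdot n/\varrho^2+O(\varrho^{-3})$. It follows that
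\be\label{Flux}
\int_{\pa B(0,R)}(\pa_n\Phi-\varpi n)=-\gamma(z)e+O(1/R)\,.
\ee

Now take $z=b_i/\nu$. Define $\cC_ie$ with (\ref{hAdj}), and $\cD_ie$ with (\ref{hDir}), by the formula
$$
\Curl\Big(\zeta\Big(\frac{x-X_i}{M\eps}\Big)h\Big(\min\Big(1,\frac{\eps r_i}{d_i}\Big)\Big)\,e\times(x-X_i)\Big)\,.
$$
The pointwise bounds follow from (\ref{Symb}) and (\ref{Lip}). The corresponding pressure is
$$
\varpi_i:=\frac\nu{\eps r_i}\zeta\Big(\frac{x-X_i}{M\eps}\Big)\varpi\Big(\frac{x-X_i}{\eps r_i}\Big)\,.
$$
Since $v$ is divergence free and vanishes on $B_i$, the integrals in (\ref{CellC}) and (\ref{CellD}) are equal to $\int_{O_i\setminus B_i}\Gamma\cdot v$, where respectively
$$
\ba
\Gamma&=-\nu\Delta(\cC_ie)-(\grad(\cC_ie)+\grad(\cC_ie)^\top)S_i+\grad\varpi_i\,,
\\
\Gamma&=-\nu\Delta(\cD_ie)+\Curl(\cD_ie)\times S_i+\grad\varpi_i\,.
\ea
$$
In both cases $\Gamma$ is supported in the shell $M\eps\le d_i\le2M\eps$, and $|\Gamma|\le C\eps(M\eps)^{-3}$. The Poincar\'e and trace inequalities in this shell give
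$$
\int|\Gamma|\,|v-[v]_i|\le C\Lambda\,,\qquad\hbox{ while }\int|\Gamma|\le C\eps\,.
$$
This proves (\ref{CellD}). In the adjoint case, the term containing $S_i$ contributes $O(\eps/M)$ to the integral of $\Gamma$ over the shell. The divergence theorem and (\ref{Flux}) with $R=M/r_i$ then give $\int\Gamma=-\eps\nu r_i\gamma(z)e+O(\eps/M)$. This proves (\ref{CellC}).
\end{proof}

\end{appendix}

\end{document}
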